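\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\V{\mathcal V}\def\X{\mathcal X}\def\B{\mathcal B^*_\Phi}\def\En{\mathcal E}
\def\MM{\mathfrak M}\def\mm{\mathfrak m}
\def\a{\alpha}\def\e{\varepsilon}\def\dd{\,{\rm d}}

\title[Bounded $\Phi$-variation under increment conditions]{A necessary and sufficient condition for bounded $\boldsymbol\Phi$-variation under increment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider processes on $[0,1]$ whose increments are dominated, in an Orlicz norm, by a pseudo-metric of finite $\Psi$-variation. For every Young function, every convex $\Psi$ and every $\Phi$, we find a necessary and sufficient condition for all such processes to have bounded $\Phi$-variation, up to dilation. We also compute the largest expected $\Phi$-variation norm within a universal factor. For exponential moments the condition reduces to an entropy bound and a series test. This turns the sufficient condition of Basse-O'Connor and Weber into a characterization, and gives the optimal $\Phi$ for each $\Psi$. For Gaussian processes with stationary increments we obtain an integral test for bounded $p$-variation, with no regularity assumption on the variance beyond continuity.
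\end{abstract}
\maketitle

\section{Introduction and Main Results.}

By a \emph{gauge} we mean an increasing homeomorphism of $\R_+$. Given gauges $\Phi,\Psi$, a function $f:[0,1]\to\R$ and a pseudo-metric $d$ on $[0,1]$, put
\[
\V_\Phi(f)=\sup\sum_{i=1}^n\Phi\big(|f(t_i)-f(t_{i-1})|\big),\qquad
\V(\Psi,d)=\sup\sum_{i=1}^n\Psi\big(d(t_{i-1},t_i)\big),
\]
with suprema over all $0\le t_0<\dots<t_n\le1$. Let $\|f\|_\Phi=\inf\{r>0:\V_\Phi(f/r)\le1\}$, and let $\B$ be the set of $f$ such that $\V_\Phi(f/r)<\infty$ for some $r>0$. If $\Phi$ satisfies the $\Delta_2$-condition near $0$, then $f\in\B$ simply means $\V_\Phi(f)<\infty$. We write $\log^*x=\log(1+x)$, and $\lesssim$, $\asymp$ for inequalities up to constant factors.

Taylor \cite{Tay} found that $t^2/\log\log(1/t)$ is the best gauge for Brownian motion. Analogues for Gaussian processes with regularly varying incremental variance are given in \cite{KK,MR,DN,SZ}. For a centered Gaussian process with canonical metric $d$, Jain and Monrad \cite{JM} proved that $\V(\Psi,d)<\infty$ is necessary for bounded $p$-variation when $\Psi(t)=t^p$, and sufficient when $\Psi(t)=t^p(\log\log(1/t))^{p/2}$.

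Basse-O'Connor and Weber \cite{BW} studied general pairs $(\Phi,\Psi)$ and separable processes such that, for some $\a>0$,
\begin{equation}\label{exp}
\E\exp\Big(\Big|\frac{X(t)-X(s)}{d(s,t)}\Big|^\a\Big)\le3,\qquad s,t\in[0,1].
\end{equation}
Put $\sigma=\Psi^{-1}$ and $\En^*(h)=\int_0^h(\log^*(h/\e))^{1/\a}\sigma({\rm d}\e)$. Their main result \cite[Theorem 1.1]{BW} says that $\V(\Psi,d)<\infty$ implies $\V_\Phi(X)<\infty$ a.s.\ if, for some $C$ and all $M$,
\begin{equation}\label{BW}
\sum_m2^m\Phi(My_m)\exp\Big(-\Big(\frac{\Phi^{-1}(C2^{-m})}{K_\a\En^*(2^{-m})}\Big)^\a\Big)<\infty,
\qquad y_m=\int_0^{2^{-m}}\big(\log^*\tfrac1\e\big)^{1/\a}\sigma({\rm d}\e).
\end{equation}
Here $K_\a$ is an unspecified constant. For $d(s,t)=|t-s|^H$, sufficient conditions are also given by Friz and Victoir \cite[Appendix A]{FV}, and, for a wide class of Orlicz functions, by Holden and Yuan \cite[Section 3.1]{HY}.

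We determine exactly which pairs $(\Phi,\Psi)$ have this property, for an arbitrary Orlicz norm. Let $\phi$ be a Young function, that is, a convex gauge, and let $\|U\|_{L^\phi}=\inf\{c>0:\E\phi(|U|/c)\le1\}$. Denote by $\X$ the class of separable real processes such that
\begin{equation}\label{inc}
\|X(t)-X(s)\|_{L^\phi}\le d(s,t),\qquad s,t\in[0,1],
\end{equation}
for some $d$ with $\V(\Psi,d)<\infty$. Let $\X_1$ be the subclass in which $\V(\Psi,d)\le1$. We call $(\Phi,\Psi)$ \emph{admissible} if every $X\in\X$ has almost all its paths in $\B$.

Except in Proposition \ref{nonconvex}, $\Psi$ is assumed convex, so that $\sigma$ is concave. Put $h_0=1$, and let $h_{k+1}$ be the largest $h>0$ such that
\[
\sigma(h)\le\frac{\sigma(h_k)}2\qquad\text{and}\qquad\frac{\sigma(h)}h\ge2\,\frac{\sigma(h_k)}{h_k}.
\]
If there is no such $h$, the sequence stops. Write $\sigma_k=\sigma(h_k)$ and $s_k=\sigma_k/h_k$. A \emph{weight} is a sequence $w=(w_k)$ with $w_k\ge0$ and $\sum w_k\le1$. For a weight $w$ and $h>0$, define
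\[
G_w(h)=\sup\Big\{\sum_ks_k(h\wedge h_k)u_k:\ u_k\ge0,\ \sum_kw_k(h\wedge h_k)\phi(u_k)\le h\Big\},
\]
and set
\[
\MM=\inf_w\sup_{0<h\le1}\frac{G_w(h)}{\Phi^{-1}(h)},\qquad
\mm=\inf_w\inf_{C\ge1}\limsup_{h\to0}\frac{G_w(h)}{\Phi^{-1}(Ch)}.
\]

\begin{theorem}\label{main}
Let $\phi$ be any Young function, $\Psi$ any convex gauge and $\Phi$ any gauge.
\begin{enumerate}
\item $2^{-12}\,\MM\le\sup_{X\in\X_1}\E\|X\|_\Phi\le48\,\MM$.
\item If $r>12\,\mm$, then $\V_\Phi(X/r)<\infty$ a.s.\ for every $X\in\X$.
\item There is a stationary process $X$ with continuous paths, satisfying \eqref{inc} with $d(s,t)=\sigma(|t-s|)$, such that a.s.\ $\V_\Phi(X/r)=\infty$ for all $r<\mm/8$.
\end{enumerate}
Moreover, $\MM<\infty$ if and only if $\mm<\infty$. Hence $(\Phi,\Psi)$ is admissible if and only if $\MM<\infty$.
\end{theorem}

For a $\Delta_2$ gauge $\Phi$, this decides exactly when $\V(\Psi,d)<\infty$ forces $\V_\Phi(X)<\infty$. For other gauges, (2) and (3) locate the critical dilation within a factor $96$; we do not compute its exact value. In the H\"older case considered in \cite{FV,HY}, the criterion reads as follows.

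\begin{corollary}\label{holder}
Let $\phi(x)/x^q$ be nondecreasing, $\Psi(t)=t^{1/H}$ with $1/q<H<1$, and $\Phi$ convex. Then $(\Phi,\Psi)$ is admissible if and only if, for some $M$,
\[
\int_0^1\frac1{\phi(Mh^{-H}\Phi^{-1}(h))}\,\frac{{\rm d}h}h<\infty .
\]
\end{corollary}

We now return to exponential moments, where the weights can be eliminated. Say that $(\Phi,\Psi)$ is \emph{$\a$-admissible} if it is admissible with \eqref{exp} in place of \eqref{inc}. Put
\[
\En(h)=\int_0^h\Big(\log\frac h\e\Big)^{1/\a}\sigma({\rm d}\e)=\int_0^\infty\sigma(he^{-v^\a})\dd v,
\qquad g(h)=h\inf_{0<x\le h}\frac{\Phi^{-1}(x)}x .
\]
If $\Phi$ is convex, then $g=\Phi^{-1}$.

\begin{theorem}\label{expthm}
Let $\a>0$, let $\Psi$ be a convex gauge and $\Phi$ any gauge. Then $(\Phi,\Psi)$ is $\a$-admissible if and only if both of the following hold:
\begin{gather}
\sup_{0<h\le1}\En(h)/\Phi^{-1}(h)<\infty,\tag{E}\label{E}\\
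\sum_k\exp\big(-M(g(h_k)/\sigma_k)^\a\big)<\infty\quad\text{for some }M.\tag{S}\label{S}
\end{gather}
In that case there is $K=K(\a,\Phi,\Psi)$ such that $\E\exp((\|X\|_\Phi/K)^\a)\le2$ for every separable $X$ satisfying \eqref{exp} with $\V(\Psi,d)\le1$.
\end{theorem}

In the examples below, gauges are specified near $0$ only.

\begin{corollary}\label{opt}
Let $N(h)=\sharp\{k:h_k\ge h\}$ and
\[
G(h)=\En(h)+\sigma(h)\big(\log^*N(h)\big)^{1/\a}.
\]
The pair $(\Phi,\Psi)$ is $\a$-admissible if $\Phi^{-1}\gtrsim G$ near $0$, and is not if $\Phi^{-1}=o(G)$. Furthermore:
\begin{enumerate}
\item For $\Psi(t)=t^p$ with $p>1$, $G(h)\asymp h^{1/p}(\log\log\frac1h)^{1/\a}$. For $\Psi(t)=t$, $G(h)\asymp h$.
\item For $\Psi(t)=t(\log\frac1t)^{-a}$ with $a>0$, $G(h)\asymp h(\log\frac1h)^a(\log\log\log\frac1h)^{1/\a}$.
\item For $\Phi_\beta(t)=\exp(-t^{-1/\beta})$, $\beta>0$, the pair $(\Phi_\beta,\Phi_{\beta_0})$ is $\a$-admissible if and only if $\beta\le\beta_0-1/\a$.
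\item For $\Phi(t)=t^p$ with $p>1$, the pair $(\Phi,\Psi)$ is $\a$-admissible if and only if, for some $M$,
\[
\int_0^1\exp\big(-M(h^{1/p}/\sigma(h))^\a\big)\frac{{\rm d}h}h<\infty .
\]
\end{enumerate}
\end{corollary}

Thus the double logarithm of \cite{JM,BW} may become a triple logarithm, or disappear. Item (3) corrects \cite[Theorem 1.2(3)]{BW}, which asserts the range $\beta<\beta_0+1-1/\a$. In the proof given there, $\En^*(2^{-m})$ is bounded by a multiple of $m^{-1-\beta_0}$, but its true order is $m^{1/\a-\beta_0}$.

For $\a=2$ the same criterion applies to individual Gaussian processes.

\begin{theorem}\label{gauss}
Let $\{X(t):t\in\R\}$ be a separable centered Gaussian process with stationary increments, with $\varrho(h)=\|X(h)-X(0)\|_{L^2}$ continuous and not identically zero. Choose a convex gauge $\Psi$ such that $\sigma(h)\asymp\max_{0\le u\le h}\varrho(u)$ on $(0,1]$; this is always possible.
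\begin{enumerate}
\item Let $\Phi$ be convex. Suppose that $\Phi$ is $\Delta_2$ near $0$, or that $\varrho\asymp\sigma$ on $(0,1]$. Then $\P(X|_{[0,1]}\in\B)$ equals $1$ if \eqref{E} and \eqref{S} hold with $\a=2$, and equals $0$ otherwise.
\item For $1<p<\infty$, $X$ has a.s.\ bounded $p$-variation on $[0,1]$ if and only if, for some $M$,
\[
\int_0^1\exp\Big(-\frac{Mh^{2/p}}{\varrho(h)^2}\Big)\frac{{\rm d}h}h<\infty .
\]
\item Every convex gauge $\Psi$ arises in this way from a process with $\varrho\asymp\sigma$ on $(0,1]$.
\end{enumerate}
\end{theorem}

Part (2) closes the gap between the two conditions of Jain and Monrad when the increments are stationary. Without stationarity, no criterion can depend only on the order of magnitude of the canonical metric. Indeed, for $0<H<1$, Assouad's theorem \cite{A} gives $f:[0,1]\to\R^n$ with $|f(t)-f(s)|\asymp|t-s|^H$. If $\xi$ is a standard Gaussian vector, then $\langle\xi,f(t)\rangle$ has bounded $1/H$-variation. Fractional Brownian motion of index $H$ has a comparable metric and unbounded $1/H$-variation.

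The last result removes the convexity of $\Psi$.

\begin{proposition}\label{nonconvex}
Let $\Phi$ and $\Psi$ be arbitrary gauges, and put $\underline\sigma(h)=h\inf_{0<u\le h}\sigma(u)/u$.
\begin{enumerate}
\item If $\underline\sigma\equiv0$, every continuous $d$ with $\V(\Psi,d)<\infty$ vanishes. Otherwise there is a convex gauge $\Psi_0$ with $\Psi_0^{-1}\asymp\underline\sigma$ on $(0,1]$. In that case, all members of $\X$ with continuous $d$ have their paths a.s.\ in $\B$ if and only if $(\Phi,\Psi_0)$ is admissible.
\item There is a constant $L_\a$ with the following property. Suppose that, for some $C$,
\begin{equation}\label{dyadic}
L_\a\En^*(h)\le\Phi^{-1}(Ch)\ \text{ for small }h,\qquad
\sum_m\exp\Big(-\Big(\frac{\Phi^{-1}(C2^{-m})}{L_\a\sigma(2^{-m})}\Big)^\a\Big)<\infty.
\end{equation}
Then $\V_\Phi(X)<\infty$ a.s.\ for every separable $X$ satisfying \eqref{exp} with $\V(\Psi,d)<\infty$. Condition \eqref{dyadic} follows from \eqref{BW} when $K_\a\ge L_\a(\log2)^{-1/\a}$.
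\end{enumerate}
\end{proposition}

So the criterion is complete for all $\Psi$ when $d$ is continuous, and \cite[Theorem 1.1]{BW} is recovered for all $\Psi$ and $d$, up to the value of $K_\a$. When $\Psi$ is not convex and $d$ is discontinuous, we prove only sufficiency.

Several of our tools come from earlier work. The time change by the variation of $d$ is that of \cite{JM,BW}. The sequence $(h_k)$ is due to Oskolkov \cite{O}, who used series along it to describe almost everywhere rates of approximation. The associated decomposition is a standard device of interpolation theory \cite{BK}. Our pathwise inequality is in the spirit of Garsia, Rodemich and Rumsey \cite{GRR}; see also \cite[Appendix A]{FV}. Convex duality is used for the analogous problem of sample boundedness by Talagrand \cite{T90}. The passage from bounded variation to a local modulus goes back to Marcinkiewicz, and also appears in \cite{BW}.

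Section \ref{s2} proves Theorem \ref{main}. Theorem \ref{expthm} and the corollaries are derived in Section \ref{s3}. Section \ref{s4} deals with Gaussian processes, and the Appendix with Proposition \ref{nonconvex}.

\section{Proof of Theorem \ref{main}.}\label{s2}

\subsection{Preliminaries.}
By construction $\sigma_{k+1}\le\sigma_k/2$ and $s_{k+1}\ge2s_k$, with equality in at least one of the two. In particular $h_{k+1}\le h_k/4$. Put $\rho_k=h_k$ if $\sigma_{k+1}=\sigma_k/2$, and $\rho_k=h_{k+1}$ otherwise. Then
\begin{equation}\label{rho}
\sigma(\rho_k)\le2\sigma_{k+1},\qquad\sigma(h)\le2s_kh\quad\text{for }h\ge\rho_k.
\end{equation}
If the sequence stops at the index $n$, then $\sigma(h)\le2s_nh$ for all $h$. So \eqref{rho} remains true with $\rho_n=h_{n+1}=\sigma_{n+1}=0$.

Write $a_k(h)=s_k(h\wedge h_k)$. For $h_{n+1}<h\le h_n$ we have $a_n(h),a_{n+1}(h)\le\sigma(h)$ and
\begin{equation}\label{geom}
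a_k(h)\le2^{k-n}hs_n\quad(k\le n),\qquad a_k(h)\le2^{n+1-k}\sigma_{n+1}\quad(k>n).
\end{equation}
Using \eqref{rho} separately for $h\le\rho_n$ and $h\ge\rho_n$, we obtain
\begin{equation}\label{sum}
\tfrac12\sigma(h)\le\max_ka_k(h)\le\sum_ka_k(h)\le4\sigma(h),\qquad0<h\le1.
\end{equation}

\begin{lemma}\label{G}
If $0<\ell\le h$ and $\sum w_k(\ell\wedge h_k)\phi(u_k)\le h$, then $\sum a_k(\ell)u_k\le G_w(h)$. The function $G_w$ is nondecreasing, and $G_w(\lambda h)\le\lambda G_w(h)$ for $\lambda\ge1$.
\end{lemma}

\begin{proof}
We use $\phi(\theta u)\le\theta\phi(u)$ for $0\le\theta\le1$. The sequence $u_k(\ell\wedge h_k)/(h\wedge h_k)$ satisfies the constraint defining $G_w(h)$, and gives the value $\sum a_k(\ell)u_k$. This proves the first two claims. If $u$ satisfies the constraint at $\lambda h$, then $u_k(\lambda h\wedge h_k)/(\lambda(h\wedge h_k))$ satisfies it at $h$, and gives the value $\lambda^{-1}\sum a_k(\lambda h)u_k$.
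\end{proof}

Clearly $\mm\le\MM$. If $G_w(h)\le M\Phi^{-1}(Ch)$ for small $h$, then $G_w(Ch)\le CM\Phi^{-1}(Ch)$ for these $h$, and $G_w$ is finite everywhere. Hence $\mm<\infty$ implies $\MM<\infty$.

For $T\subset[0,1]$, let $\V_\Phi(f;T)$ and $\|f\|_{\Phi,T}$ be defined using points of $T$ only. Let $D$ be a countable separating set for $X$ containing $0$ and $1$. Almost surely, $\V_\Phi(X/r)$ and $\|X\|_\Phi$ are the increasing limits of their restrictions to finite sets $T\uparrow D$.

Finally, let $F(t)$ be the $\Psi$-variation of $d$ on $[0,t]$. Then
\begin{equation}\label{F}
d(s,t)\le\sigma(F(t)-F(s)),\qquad s\le t.
\end{equation}

\subsection{The upper bounds.}
We set $G_w(0)=0$.

\begin{lemma}\label{path}
Let $X\in\X$, and let $T$ be a finite set on which $F$ varies by at most $1$. Subtract a constant so that $F(T)\subset[0,1]$. There are measurable processes $\xi_k\ge0$ on $[0,1]$, with $\E\phi(\xi_k(x))\le1$ for a.e.\ $x$, such that a.s., for all $\lambda>0$ and all $s<t$ in $T$,
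\begin{equation}\label{key}
|X(t)-X(s)|\le12\lambda\,G_w\big(\mu_\lambda([F(s),F(t)])\big),\qquad
\mu_\lambda(I):=|I|+\sum_kw_k\int_I\phi(\xi_k/\lambda)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{F} we can define $Y$ on $S=F(T)$ by $Y(F(t))=X(t)$ a.s. Extend $Y$ linearly between consecutive points of $S$, and by constants outside. We claim that
\[
\|Y(y)-Y(x)\|_{L^\phi}\le\sigma(y-x),\qquad x<y .
\]
To see this, fix $\theta\in(0,1)$. Round $x$ up to the next point of $S$ if its relative position in its gap exceeds $\theta$, and down otherwise. Outside the convex hull of $S$, take the nearest point. The result $R_\theta(x)$ is nondecreasing in $x$, and
\[
Y(x)=\int_0^1Y(R_\theta(x))\dd\theta,\qquad\int_0^1\big(R_\theta(y)-R_\theta(x)\big)\dd\theta\le y-x .
\]
The claim follows from the triangle inequality and the concavity of $\sigma$.

Let $P_k(x)=\rho_k^{-1}\int_0^{\rho_k}Y(x+u)\dd u$, with $P_k=Y$ if $\rho_k=0$, and let $P_{-1}\equiv Y(0)$. By \eqref{rho}, for a.e.\ $x\in[0,1]$,
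\[
\|Y(x)-P_k(x)\|_{L^\phi}\le2\sigma_{k+1}\quad(k\ge-1),\qquad\|P_k'(x)\|_{L^\phi}\le2s_k\quad(k\ge0).
\]
Put $Y_k=P_k-P_{k-1}$. Then $Y=Y(0)+\sum_kY_k$ pointwise, $\|Y_k(x)\|_{L^\phi}\le3\sigma_k$ and $\|Y_k'(x)\|_{L^\phi}\le3s_k$. Hence
\[
\xi_k=\frac16\Big(\frac{|Y_k|}{\sigma_k}+\frac{|Y_k'|}{s_k}\Big)
\]
satisfies the moment bound.

Let $I=[x,y]\subset[0,1]$ have length $\ell>0$. If $\ell\le h_k$, then $|Y_k(y)-Y_k(x)|\le6s_k\int_I\xi_k$. If $\ell>h_k$, then
\[
|Y_k(x)|\le\int_x^{x+h_k}\Big(\frac{|Y_k|}{h_k}+|Y_k'|\Big)=6s_k\int_x^{x+h_k}\xi_k,
\]
and similarly at $y$ with the interval $[y-h_k,y]$. In both cases there is an interval $J_k\subset I$ of length $\ell\wedge h_k$ such that
\[
|Y_k(y)-Y_k(x)|\le12\lambda\,a_k(\ell)u_k,
\]
where $u_k$ is the mean of $\xi_k/\lambda$ over $J_k$. By Jensen's inequality, $(\ell\wedge h_k)\phi(u_k)\le\int_I\phi(\xi_k/\lambda)$. Now sum over $k$ and apply Lemma \ref{G} with $h=\mu_\lambda(I)$.
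\end{proof}

\begin{proof}[Proof of the upper bound in \textup{(1)}]
Let $X\in\X_1$, and suppose that $G_w\le M\Phi^{-1}$ on $(0,1]$. Choose any $\lambda=\lambda(\omega)$ with $\mu_\lambda([0,1])\le2$. By \eqref{key} and Lemma \ref{G},
\[
|X(t)-X(s)|\le24\lambda M\,\Phi^{-1}\big(\tfrac12\mu_\lambda([F(s),F(t)])\big).
\]
Since $\mu_\lambda$ is an atomless measure, summing along a partition gives
\begin{equation}\label{norm}
\|X\|_{\Phi,T}\le24M\lambda .
\end{equation}
By convexity of $\phi$ we may take $\lambda=1\vee\sum_kw_k\int_0^1\phi(\xi_k)$, which has mean at most $2$. Letting $T\uparrow D$ gives $\E\|X\|_\Phi\le48M$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
There are $w$, $C$ and $h_*>0$ such that $12G_w(h)\le r\Phi^{-1}(Ch)$ for $h\le h_*$. Let $T$ be as in Lemma \ref{path}, and put $Z=\mu_1([0,1])$, so that $\E Z\le2$. At most $Z/h_*$ intervals of a partition have $\mu_1$-measure greater than $h_*$. Therefore
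\[
\V_\Phi(X/r;T)\le CZ+(Z/h_*)\,\Phi\big(12G_w(Z)/r\big)=:Q(Z).
\]
The function $Q$ is finite, nondecreasing and independent of $T$. Thus $\P(\V_\Phi(X/r;T)>Q(z))\le2/z$ for every such $T$.

It follows that $\V_\Phi(X/r;D\cap T^j)<\infty$ a.s.\ for each of the finitely many nonempty intervals $T^j=\{t:j\le F(t)<j+1\}$. In particular $X$ is a.s.\ bounded on $D$. At most $F(1)$ steps of a partition join two different sets $T^j$, so $\V_\Phi(X/r)<\infty$ a.s.
\end{proof}

\subsection{The lower bounds.}
A \emph{spike} is a pair $b=(\ell,u)$, where $0<\ell\le1$ and $u=(u_k)$ is nonnegative and finitely supported. Its profile is $\sum_kb_k$, where
\[
b_k(x)=s_ku_k\big((\ell\wedge h_k)-|x|\big)_+ .
\]
The profile is supported in $[-\ell,\ell]$ and has height $A(b)=\sum a_k(\ell)u_k$. The \emph{costs} of $b$ are $c_*(b)=\ell$ and $c_k(b)=(\ell\wedge h_k)\phi(u_k)$. Note that
\begin{equation}\label{cost}
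\int\phi(b_k/\sigma_k)\le2c_k(b),\qquad\int\phi(|b_k'|/s_k)\le2c_k(b).
\end{equation}

\begin{lemma}\label{dual}
Let $M>0$, $B\ge1$ and $0<\eta\le1$, and put $\gamma(b)=\Phi(A(b)/M)$. Suppose that no weight $w$ satisfies
\begin{equation}\label{cert}
G_w(h)\le M\Phi^{-1}(2Bh)\qquad\text{for all }0<h<\eta/(2B).
\end{equation}
Then there are finitely many spikes $b^j$ and numbers $n_j>0$ such that
\[
\gamma(b^j)\le\eta,\qquad\sum_jn_j\gamma(b^j)=B,\qquad\sum_jn_jc_*(b^j)\le1,\qquad\sum_jn_jc_k(b^j)\le1\ \text{ for all }k.
\]
\end{lemma}

\begin{proof}
Assume that no such family exists. Call $b$ \emph{low} if $0<\gamma(b)\le\eta$. Fix $n$, and consider the low spikes with $u_k=0$ for $k>n$. The convex hull of the corresponding vectors
\[
\frac B{\gamma(b)}\big(c_*(b),c_0(b),\dots,c_n(b)\big)
\]
is disjoint from the convex set of vectors whose coordinates are all at most $1$. A separating functional must have nonnegative coefficients, and we normalize their sum to be $1$. This gives $w^{(n)}$ such that $\gamma(b)\le B(\ell+\sum_{k\le n}w^{(n)}_kc_k(b))$ for all these spikes.

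A coordinatewise limit along a subsequence is a weight $w$. Since spikes are finitely supported,
\begin{equation}\label{mult}
\gamma(b)\le B\Big(\ell+\sum_kw_kc_k(b)\Big)\qquad\text{for every low spike }b.
\end{equation}
By hypothesis, $G_w(h)>M\Phi^{-1}(2Bh)$ for some $h<\eta/(2B)$. So there is a spike $b=(h,u)$ with $\sum w_kc_k(b)\le h$ and $\gamma(b)>2Bh$. Multiplying $u$ by a suitable factor in $(0,1]$, we may also assume $\gamma(b)\le\eta$. This contradicts \eqref{mult}.
\end{proof}

Given such a family, an interval $J\subset[0,1]$ and $\e>0$, we build a random \emph{block}. Let $N_j$ be independent Poisson variables with means $\e n_j$. If $2\sum N_jc_*(b^j)\le|J|$, place $N_j$ copies of the profile of each $b^j$ side by side in $J$. Otherwise place nothing.

Let $f$ be the resulting function, and $f_k$ the sum of the $k$-th components of the spikes placed. Let $\Gamma$ be the sum of $\gamma(b)$ over these spikes. Then $0\le f\le M\Phi^{-1}(\eta)$, and by \eqref{cost},
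\begin{equation}\label{block}
\E\int\phi(f_k/\sigma_k)\le2\e,\qquad\E\int\phi(|f_k'|/s_k)\le2\e .
\end{equation}
The variable $\sum N_j\gamma(b^j)$ has mean $\e B$ and variance at most $\e B$. The inequalities of Markov and Chebyshev give
\begin{equation}\label{gain}
\P(\Gamma<\e B/2)\le\frac{2\e}{|J|}+\frac4{\e B}.
\end{equation}

Now let $f$ be a sum of blocks on nonoverlapping intervals, whose parameters satisfy $\sum2\e\le1$. If there are infinitely many blocks, assume that their intervals shrink to $0$ and their heights tend to $0$. Then $f$ and the $f_k$ are continuous and vanish at $0$ and $1$. By \eqref{block}, $f_k'$ is a.s.\ integrable, so $f_k$ is absolutely continuous. Extend these functions periodically, take $U$ uniform on $[0,1]$ and independent of them, and put
\[
X(t)=\tfrac18f(t+U).
\]
This process is stationary and has continuous paths. By \eqref{block}, $\|f_k(t+U)\|_{L^\phi}\le\sigma_k$ and $\|f_k'(t+U)\|_{L^\phi}\le s_k$. Hence, by \eqref{sum},
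\[
\|X(t)-X(s)\|_{L^\phi}\le\frac18\sum_k\min(2\sigma_k,s_k|t-s|)\le\sigma(|t-s|).
\]
The metric $\sigma(|t-s|)$ has $\Psi$-variation $1$, so $X\in\X_1$. The window $[U,U+1]$ contains a whole rising or falling side of a periodic copy of every spike. Thus, for each block,
\begin{equation}\label{low}
\V_\Phi(8X/M)\ge\Gamma .
\end{equation}

\begin{proof}[Proof of the lower bound in \textup{(1)}]
Let $0<M<\MM/256$, $B=128$ and $\eta=1$. By Lemma \ref{G}, \eqref{cert} would give $G_w\le256M\Phi^{-1}$ on $(0,1]$, which is impossible. So Lemma \ref{dual} applies. Use one block, with $J=[0,1]$ and $\e=1/8$. By \eqref{gain}, $\Gamma\ge8$ with probability at least $1/2$. On this event $\|X\|_\Phi\ge M/8$, by \eqref{low}. Hence $\E\|X\|_\Phi\ge M/16$.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
We may assume $\mm>0$. Choose $0<M_m<\mm$ increasing to $\mm$, and $\eta_m\in(0,1]$ with $M_m\Phi^{-1}(\eta_m)\le1/m$. For $m\ge1$ put
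\[
J_m=[2^{-m},2^{1-m}],\qquad\e_m=4^{-m},\qquad B_m=8^m .
\]
By the definition of $\mm$, Lemma \ref{dual} applies to $(M_m,B_m,\eta_m)$. Let $f$ be the sum of the corresponding blocks. By \eqref{gain}, $\P(\Gamma_m<2^{m-1})\le6\cdot2^{-m}$, so $\Gamma_m\to\infty$ a.s. If $r<\mm/8$, then \eqref{low} gives $\V_\Phi(X/r)\ge\Gamma_m$ for all large $m$.
\end{proof}

\section{Proofs of Theorem \ref{expthm} and Corollaries \ref{holder} and \ref{opt}.}\label{s3}

For any Young function,
\begin{gather}
G_w(h_k)\ge\sigma_k\,\phi^{-1}(1/w_k),\label{one}\\
\sum_ka_k(h)\,\phi^{-1}\Big(1\vee\frac h{h_k}\Big)\le G_w(h)\le\sum_ka_k(h)\,\phi^{-1}\Big(\frac1{w_k}\Big(1\vee\frac h{h_k}\Big)\Big).\label{two}
\end{gather}
For \eqref{one}, use a single nonzero $u_k$. For the left side of \eqref{two}, take $u_k=\phi^{-1}(1\vee h/h_k)$. For the right side, bound each term of the constraint by $h$.

Throughout this section and the next, $x_k=g(h_k)/\sigma_k$. The function $g$ is nondecreasing, and it is the largest minorant of $\Phi^{-1}$ for which $g(h)/h$ is nonincreasing.

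\subsection{Proof of Theorem \ref{expthm}.}
Let $z=(1/\a-1)_+^{1/\a}$, $c_\a=\exp(z^\a)$ and $\phi(x)=\exp((x+z)^\a)-c_\a$. This is a Young function, and
\begin{equation}\label{phia}
e^{x^\a}-c_\a\le\phi(x)\le c_\a(e^{x^\a}-1).
\end{equation}
By convexity and Jensen's inequality, each of \eqref{exp} and \eqref{inc} implies the other after $X$ is divided by a constant depending only on $\a$. So $\a$-admissibility means $\MM<\infty$ for this $\phi$. Also $\phi^{-1}(y)\asymp(\log^*y)^{1/\a}$ for $y\ge1$.

A direct computation shows that
\[
\int_0^\infty a_k(he^{-v^\a})\dd v\asymp a_k(h)\big(\log^*(1\vee h/h_k)\big)^{1/\a}.
\]
Indeed, for $h\le h_k$ the integral is a constant multiple of $a_k(h)$. For $h>h_k$ it equals $\sigma_k\int_0^\infty(y+\log(h/h_k))^{1/\a}e^{-y}\dd y$. Summing over $k$ and using \eqref{sum} and \eqref{two}, we get, for $0<h\le1$,
\begin{equation}\label{split}
\sigma(h)\lesssim\En(h)\lesssim G_w(h)\lesssim\En(h)+\sum_ka_k(h)\big(\log^*(1/w_k)\big)^{1/\a}.
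\end{equation}

\emph{Necessity.} Suppose that $G_w\le M\Phi^{-1}$ on $(0,1]$. Then \eqref{E} follows from \eqref{split}. Since $G_w(h)/h$ is nonincreasing, $G_w\le Mg$. Hence \eqref{one} and \eqref{phia} give
\[
w_k\ge1/\phi(Mx_k)\ge c_\a^{-1}\exp(-M^\a x_k^\a),
\]
and \eqref{S} follows.

\emph{Sufficiency.} Since $\sigma(h)/h$ is nonincreasing, \eqref{E} gives $\sigma\lesssim g$, that is, $\inf x_k>0$. By \eqref{S},
\[
w_k=c\sum_j2^{-|k-j|}\exp(-Mx_j^\a)
\]
is a weight for small $c>0$. For all $j,k$ it satisfies $\log^*(1/w_k)\lesssim(1+|k-j|)x_j^\a$. Let $h_{n+1}<h\le h_n$. Use this bound with $j=n$ for $k\le n$, and with $j=n+1$ for $k>n$. By \eqref{geom},
\[
\sum_ka_k(h)\big(\log^*(1/w_k)\big)^{1/\a}\lesssim hs_nx_n+\sigma_{n+1}x_{n+1}=\frac h{h_n}g(h_n)+g(h_{n+1})\le2g(h),
\]
where the terms with index $n+1$ are absent if the sequence stops at $n$. Together with \eqref{E} and \eqref{split}, this gives $\MM<\infty$.

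\emph{Integrability.} With $\xi_k$ as in Lemma \ref{path}, let $W=\sum w_k\int_0^1\exp(\xi_k^\a)$, so that $\E W\le1+c_\a$. Put $\lambda_0=(1\vee\log W)^{1/\a}$. H\"older's inequality gives $\sum w_k\int_0^1\exp((\xi_k/\lambda_0)^\a)\le e$. By \eqref{phia} and convexity, $\lambda=ec_\a\lambda_0$ can be used in \eqref{norm}. Since $\E\exp(\lambda_0^\a)\le e+1+c_\a$, the claim follows on letting $T\uparrow D$ and enlarging the constant. \qed

\subsection{Proof of Corollary \ref{holder}.}
Here $h_k=\theta^k$ for some $\theta\in(0,1)$, and $g=\Phi^{-1}$ is concave. So the integral condition is equivalent to $\sum1/\phi(Mx_k)<\infty$ for some $M$. This is necessary by \eqref{one}.

Conversely, take $w_k=c\sum_j2^{-\delta|k-j|}/\phi(Mx_j)$ with $c,\delta>0$ small. We have $\phi^{-1}(\lambda y)\le\lambda^{1/q}\phi^{-1}(y)$ for $\lambda\ge1$. So \eqref{two} yields
\[
G_w(h_n)\lesssim\sigma_nx_n\sum_{i\ge0}2^{\delta i/q}\big(\theta^{(1-H)i}+\theta^{(H-1/q)i}\big)\lesssim\Phi^{-1}(h_n).
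\]
Since $G_w$ is nondecreasing and $\Phi^{-1}$ is concave, $\MM<\infty$. \qed

\subsection{Proof of Corollary \ref{opt}.}
For $w_k=1/((k+1)(k+2))$, \eqref{geom} and \eqref{split} give $G_w\lesssim G$. This proves the first assertion.

Suppose next that the pair is $\a$-admissible and that $\Phi^{-1}=o(G)$. By \eqref{E}, $\En=o(G)$. Hence $G\sim\sigma(\log^*N)^{1/\a}$, and $N$ is unbounded because $\sigma\lesssim\En$. Then $x_k^\a=o(\log k)$, contradicting \eqref{S}.

\emph{Cases} (1) \emph{and} (2). Here $\sigma$ is regularly varying of positive index, so $\En\asymp\sigma$. For $\Psi(t)=t^p$ we have $N(h)\asymp\log(1/h)$ if $p>1$, and $N\equiv1$ if $p=1$. In (2), $\sigma(h)/h\sim(\log\frac1h)^a$ is slowly varying. Thus $s_{k+1}=2s_k$ for large $k$, and $N(h)\asymp\log\log(1/h)$.

\emph{Case} (3). For small $h$, with $L=\log(1/h)$, we have $\En(h)=\int_0^\infty(L+v^\a)^{-\beta_0}\dd v$. This is infinite if $\beta_0\le1/\a$, and is a constant multiple of $L^{1/\a-\beta_0}$ otherwise. Since $N(h)\lesssim L$, we get $G\asymp\En$. It remains to compare with $\Phi_\beta^{-1}(h)=L^{-\beta}$.

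\emph{Case} (4). We have
\begin{equation}\label{pv}
h^{1/p}/a_k(h)=x_k\max\big\{(h/h_k)^{1/p},(h_k/h)^{1-1/p}\big\}.
\end{equation}
If \eqref{S} holds, then $\inf x_k>0$. By \eqref{sum} and \eqref{pv}, $\sigma(h)\lesssim h^{1/p}$, so \eqref{E} holds as well. They also give, with $\theta=\min(1/p,1-1/p)$,
\[
\int_0^1e^{-M(2h^{1/p}/\sigma(h))^\a}\frac{{\rm d}h}h\le2\sum_k\int_1^\infty e^{-M(x_ky^\theta)^\a}\frac{{\rm d}y}y\lesssim\sum_ke^{-Mx_k^\a}.
\]
Conversely, $h^{1/p}/\sigma(h)\le2x_k$ on the disjoint intervals $[h_k/2,h_k]$. So convergence of the integral implies \eqref{S}. \qed

\section{Proof of Theorem \ref{gauss}.}\label{s4}

The function $\varrho^*(h)=\max_{0\le u\le h}\varrho(u)$ is continuous, nondecreasing and subadditive. Its least concave majorant on $[0,1]$ is therefore at most $2\varrho^*$. Adding $h\varrho^*(1)\le2\varrho^*(h)$ and extending linearly gives a suitable $\sigma$.

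\subsection{Proof of (1).}
A small multiple of $X$ satisfies \eqref{exp} with $\a=2$ and $d(s,t)=\sigma(|t-s|)$. So sufficiency follows from Theorem \ref{expthm}. For the converse, suppose that $\P(\V_\Phi(X/r)<\infty)>0$ for some $r$. We prove \eqref{E} and \eqref{S}.

\emph{A local modulus.} Where it is finite, $t\mapsto\V_\Phi(X/r;[0,t])$ is nondecreasing, hence differentiable almost everywhere. By Fubini's theorem there are $t\in(0,1/2)$ and $C\ge1$ such that, with positive probability,
\[
|X(t+u)-X(t)|\le r\Phi^{-1}(Cu)\le rC\Phi^{-1}(u),\qquad0<u\le1/2.
\]
A countable Gaussian family that is bounded with positive probability has an integrable supremum \cite[Chapter 3]{LT}. By separability and stationarity of the increments,
\begin{equation}\label{local}
\E\sup_{0<u\le1/2}\frac{|X(u)-X(0)|}{\Phi^{-1}(u)}<\infty .
\end{equation}
In particular $\sigma\lesssim\Phi^{-1}$ on $(0,1]$.

\emph{Condition} \eqref{E}. If $\Phi$ is $\Delta_2$ near $0$, then $\Phi^{-1}(\e h)\lesssim\e^\delta\Phi^{-1}(h)$ for some $\delta>0$ and all $\e,h\le1$. So \eqref{E} follows from $\sigma\lesssim\Phi^{-1}$.

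Suppose instead that $\varrho\ge c\sigma$ on $(0,1]$, and let $h\le1/2$. By the majorizing measure theorem \cite{T87}, there is a probability measure $\mu$ on $[0,h]$ such that
\[
\sup_{t\in[0,h]}\int_0^\infty\sqrt{\log\frac1{\mu(B(t,\e))}}\dd\e\lesssim\E\sup_{u\in[0,h]}\big(X(u)-X(0)\big)\lesssim\Phi^{-1}(h),
\]
where $B(t,\e)$ is a ball for the canonical metric. The average of $\mu(B(t,\e))$ over $t\in[0,h]$ is at most $2\Psi(\e/c)/h$. The function $\sqrt{\log(e/x)}$ is convex and decreasing on $(0,1]$. Averaging over $t$ and applying Jensen's inequality gives
\[
c\,\En(h)=\int_0^{c\sigma(h)}\sqrt{\log\frac h{\Psi(\e/c)}}\dd\e\lesssim\Phi^{-1}(h)+\sigma(h)\lesssim\Phi^{-1}(h).
\]
Since $\En(1)\le2\En(1/2)$, this proves \eqref{E}.

\emph{Condition} \eqref{S}. For $k\ge1$ choose $t_k\in(0,h_k]$ with $\varrho(t_k)=\varrho^*(h_k)\asymp\sigma_k$, and put $\zeta_k=X(t_k)-X(0)$. The spectral representation provides a positive measure $\nu$ on $\R$ such that
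\[
\E\big[(X(a)-X(0))(X(b)-X(0))\big]=\int e_a\overline{e_b}\dd\nu,\qquad e_a(\lambda)=\int_0^ae^{i\lambda x}\dd x .
\]
We have $|e_a(\lambda)|\le\min(a,2/|\lambda|)$ and $h^{-1}\int_0^h|e_u(\lambda)|^2\dd u\gtrsim\min(h,1/|\lambda|)^2$. The second bound gives $\int\min(h,1/|\lambda|)^2\dd\nu\lesssim\sigma(h)^2$. For $j\le n\le k$ it follows that
\[
\int_{|\lambda|\le1/h_n}|e_{t_k}|^2\dd\nu\lesssim h_k^2s_n^2\le4^{n-k}\sigma_k^2,\qquad
\int_{|\lambda|>1/h_n}|e_{t_j}|^2\dd\nu\lesssim\sigma_n^2\le4^{j-n}\sigma_j^2 .
\]
Take $n=\lfloor(j+k)/2\rfloor$ and apply the Cauchy--Schwarz inequality on each of the two regions. This gives $|\E\zeta_j\zeta_k|\lesssim2^{-(k-j)/2}\sigma_j\sigma_k$. So there is $k_0$ such that the correlation of $\zeta_j$ and $\zeta_k$ is at most $1/2$ whenever $|k-j|\ge k_0$.

The variables $Z_k=\zeta_k/\Phi^{-1}(h_k)$ satisfy $\|Z_k\|_{L^2}\asymp1/x_k$, and $\E\sup|Z_k|<\infty$ by \eqref{local}. Within one residue class modulo $k_0$, those with $x_k\le x$ are at mutual $L^2$-distances $\gtrsim1/x$. Sudakov's minoration \cite[Theorem 3.18]{LT} now yields
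\[
\sharp\{k\ge1:x_k\le x\}\le k_0\exp(Kx^2),\qquad x>0,
\]
for some constant $K$. Hence \eqref{S} holds for any $M>K$. \qed

\subsection{Proofs of (2) and (3).}
By (1) and Corollary \ref{opt}(4), statement (2) holds with $\sigma$ in place of $\varrho$. Since $\varrho\lesssim\sigma$, the test for $\sigma$ implies the test for $\varrho$.

Conversely, let $h\le1/3$ and choose $x\in(0,h]$ with $\varrho(x)=\varrho^*(h)$. For every $u\in[h,2h]$ we have $\varrho(u)+\varrho(u+x)\ge\varrho^*(h)$. So $\varrho\ge\varrho^*(h)/2$ on a subset of $[h,3h]$ of measure at least $h/2$. Consequently, for a suitable $M'$ independent of $h$,
\[
\exp\Big(-\frac{M'h^{2/p}}{\sigma(h)^2}\Big)\le6\int_h^{3h}\exp\Big(-\frac{Mu^{2/p}}{\varrho(u)^2}\Big)\frac{{\rm d}u}u .
\]
Integrating against ${\rm d}h/h$ completes the proof of (2).

For (3), let $Y_k$ be independent centered stationary Gaussian processes with covariance $e^{-t^2}$. Take a separable version of $X(t)=\sum_k\sigma_kY_k(t/h_k)$. Then $\varrho(h)^2\asymp\sum_ka_k(h)^2\asymp\sigma(h)^2$ on $(0,1]$, by \eqref{sum}. \qed

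\appendix
\section{Proof of Proposition \ref{nonconvex}.}

Inequality \eqref{F} and the reduction to finite sets do not use the convexity of $\Psi$.

(1) Let $d$ be continuous, $s<t$ and $0<u\le h:=F(t)-F(s)$. Starting from $s$, move repeatedly to the first later point of $[s,t]$ at $d$-distance $\sigma(u)$ from the current one, for as long as this is possible. Each step increases $F$ by at least $u$. Hence $d(s,t)\le(h/u+1)\sigma(u)$, and so
\[
d(s,t)\le2\underline\sigma(F(t)-F(s)).
\]
This settles the case $\underline\sigma\equiv0$.

Otherwise $\underline\sigma$ is positive and nondecreasing, and $\underline\sigma(h)/h$ is nonincreasing. Add $h\underline\sigma(1)$ to its least concave majorant on $[0,1]$ and extend linearly. This gives a convex $\Psi_0$ with $\underline\sigma\le\Psi_0^{-1}\le3\underline\sigma$ on $(0,1]$. With $V=1\vee F(1)$, the metric $d/(2V)$ has $\Psi_0$-variation at most $1$, which proves sufficiency.

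For necessity, divide by $3$ the process given by Theorem \ref{main}(3) for $\Psi_0$. It satisfies \eqref{inc} with the continuous metric $\Psi_0^{-1}(|t-s|)/3\le\sigma(|t-s|)$.

\smallskip
(2) We use Dirksen's tail bound \cite[Theorem 3.2]{D}, combined with the entropy estimate for the $\gamma_\a$-functional recalled there. If \eqref{exp} holds on a finite set $T$ of diameter $\Delta$, with covering numbers $N(T,d,x)$, then there is a random variable $\xi\ge0$ with $\E\exp(\xi^\a)\le2$ such that
\[
\max_{s,t\in T}|X(t)-X(s)|\le K\Big(\int_0^\Delta\big(\log N(T,d,x)\big)^{1/\a}\dd x+\Delta\xi\Big).
\]
Here and below, $K$ and $K'$ depend only on $\a$.

Let $T$ be finite and, after subtracting a constant, let $F(T)\subset[0,1/2]$. For $m\ge0$ and $0\le j<2^{m+1}$, put $I_{m,j}=[j2^{-m-1},(j+2)2^{-m-1}]$. By \eqref{F}, the set $T\cap F^{-1}(I_{m,j})$ has diameter at most $\sigma(2^{-m})$ and covering numbers at most $1+2^{-m}/\Psi(x)$. So the oscillation of $X$ on it is at most
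\[
K\big(\En^*(2^{-m})+\sigma(2^{-m})\xi_{m,j}\big),\qquad\text{where }\E\exp(\xi_{m,j}^\a)\le2 .
\]

Let $w_m$ be the $m$-th term of the series in \eqref{dyadic}. Consider a step $[s,t]$ of a partition in $T$, with $\ell=F(t)-F(s)\in(2^{-m-2},2^{-m-1}]$. Choose $j$ such that $[F(s),F(t)]\subset I_{m,j}$, and assign to the step the mass
\[
h=4\big(\ell+w_m2^{-m}\exp(\xi_{m,j}^\a)\big)\ge2^{-m}.
\]
Each pair $(m,j)$ is used by at most three steps. The total mass is therefore bounded by a random variable which does not depend on the partition, and whose mean is bounded independently of $T$.

Moreover, $\xi_{m,j}^\a\le\log(2^mh)+\log(1/w_m)$ and $\sigma(2^{-m})(\log(2^mh))^{1/\a}\le\En^*(h)$. Hence
\[
|X(t)-X(s)|\le K'\big(\En^*(h)+\Phi^{-1}(Ch)/L_\a\big).
\]
The right side is a finite nondecreasing function of $h$. If $L_\a=2K'$, it is at most $\Phi^{-1}(Ch)$ for small $h$. We conclude exactly as in the proof of Theorem \ref{main}(2).

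Finally, assume \eqref{BW}. We may take $C\ge1$ and $M=L_\a$. Note that
\[
y_m\ge\En^*(2^{-m})\ge(\log2)^{1/\a}\sigma(2^{-m}),\qquad y_m\ge(m\log2)^{1/\a}\sigma(2^{-m}).
\]
If $\Phi(My_m)\le2^{-m}$, then $L_\a\En^*(2^{-m})\le\Phi^{-1}(C2^{-m})$ and $w_m\le2^{-m}$. For the other $m$, the exponential factor in \eqref{BW} is at most the $m$-th term of that series. This factor dominates $w_m$. It also tends to $0$ along these $m$, so again $L_\a\En^*(2^{-m})\le\Phi^{-1}(C2^{-m})$ for large $m$. By monotonicity, \eqref{dyadic} holds with $2C$ in place of $C$. \qed

\end{document}
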